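\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Abar}{{\backslash\kern-8pt A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\stackrel{d}{\Longrightarrow}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\parttitle}[1]{\bigskip\noindent{\Large\textsf{#1}}\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\large A SHORT PROOF OF THE ARBITRARY FUNCTIONS PRINCIPLE FOR ERROR OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Bouleau computed the limit law and the bias operators of the error made by rounding a random vector to a fine grid, and obtained parallel results for martingales and on the Wiener space. We derive these results from one averaging lemma, with an ordinary integration by parts in finite dimension and a stochastic one for martingales. No Girsanov theorem, time change or general stable limit theorem is used. Two clauses of the finite dimensional theorem are false as printed; we give counterexamples and prove corrected forms.

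\parttitle{Introduction.}

\noindent Rounding a random vector $Y$ to a grid of mesh $1/n$ adds no randomness. Yet $n$ times the rounding error behaves, for large $n$, like a uniform variable independent of $Y$. Bouleau [4] showed that this produces a square field operator $\frac1{12}|\nabla\varphi|^2$, in which the law of $Y$ does not appear. We take this result, theorem 4 of [4], as the main theorem of that article. We also prove its principal infinite dimensional extensions, theorems 5, 8 and 9 of [4].

The proofs in [4] call on the band property of Rajchman measures, a Girsanov theorem for Dirichlet forms, Rootz\'en's method of change of measure and change of time [16], and a stable limit theorem for iterated integrals. Here a single fact does the work: a periodic function $F(ny)$ converges weakly to its mean. An integration by parts brings each remaining difficulty back to this fact.

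Two clauses of theorem 4 of [4] cannot be proved as they stand. The convergence in $L^1$ of its formula (10) holds only weakly, and its case d)\,ii) overlooks the boundary of the open set. We determine exactly the Rajchman laws for which the conclusion of d) is true, so every valid instance of d) is covered.

The first part fixes the definitions and proves the averaging lemma. The second treats the graduation of $\R^d$, and ends with the counterexamples and a historical comment. The third deals with martingales and with the Ornstein-Uhlenbeck gradient. No result of [4] is used, and its other statements are not considered.

\parttitle{I. Tools.}

\head{I.1. Bias operators.}

The definitions are those of [1], with the normalization $n^2$. Let $Y_n$ approximate $Y$, and let $\E_Y$ denote integration against the law $\PP_Y$. Let $\mathcal D$ be an algebra of bounded functions, containing the constants and dense in $L^2(\PP_Y)$. Write $\delta_n\varphi=\varphi(Y_n)-\varphi(Y)$. Hypotheses (H1) to (H4) ask for operators from $\mathcal D$ to $L^2(\PP_Y)$ such that, for $\varphi,\chi\in\mathcal D$,
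$$
\begin{array}{lrcl}
{\rm(H1)}& n^2\,\E[\delta_n\varphi\;\chi(Y)]&\to&\E_Y[\overline A[\varphi]\chi],\\[2pt]
{\rm(H2)}& -n^2\,\E[\delta_n\varphi\;\chi(Y_n)]&\to&\E_Y[\underline A[\varphi]\chi],\\[2pt]
{\rm(H3)}& -\frac12n^2\,\E[\delta_n\varphi\;\delta_n\chi]&\to&\E_Y[\widetilde A[\varphi]\chi],\\[2pt]
{\rm(H4)}& \frac12n^2\,\E[\delta_n\varphi\;(\chi(Y_n)+\chi(Y))]&\to&\E_Y[\Abar[\varphi]\chi].
\end{array}
$$
Since $\chi(Y_n)=\chi(Y)+\delta_n\chi$, (H1) and (H3) imply the other two, with $\underline A=2\widetilde A-\overline A$ and $\Abar=\overline A-\widetilde A$. The square field operator is $\Gamma[\varphi]=\widetilde A[\varphi^2]-2\varphi\widetilde A[\varphi]$.

\head{I.2. Averaging under Rajchman measures.}

Put $e_k(y)=e^{2i\pi k\cdot y}$. A finite positive measure $\mu$ on $\R^d$ is {\it Rajchman} if $\int e_k\,d\mu\to0$ as $k\to\infty$ in $\mathbb Z^d$. This holds whenever the Fourier transform of $\mu$ vanishes at infinity, in particular when $\mu\ll dy$. Periodic functions are Borel, with period 1 in each variable, and $\overline F$ is the mean of $F$ over the unit cube.

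\head{Lemma 1.} {\it Let $\mu$ be a finite positive measure on $\R^d$ and $F$ a bounded periodic function. Suppose either that $\mu\ll dy$, or that $\mu$ is Rajchman and $F$ is Riemann-integrable. Then
$$\int F(ny)\,g(y)\,\mu(dy)\to\overline F\int g\,d\mu\qquad\forall g\in L^1(\mu).$$}

\noindent{\bf Proof.} Taking the images of $\mu$ and $g\mu$, we may work on the torus. In the first case we may then take $\mu=dy$. Both sides are bounded by $\|F\|_\infty\|g\|_{L^1(\mu)}$, so for a given $F$ it suffices to treat the characters $g=e_m$, whose span is dense.

In the first case the integral is $\overline F$ if $m=0$. It is $0$ if $m\ne0$ and $n>|m|$, because $F(n\,\cdot)$ has period $1/n$.

In the second case, for $F=e_k$ with $k\neq0$, the integral is $\int e_{nk+m}\,d\mu$, which tends to $0$. This settles trigonometric polynomials $F$, for every $g$. A real Riemann-integrable $F$ lies between two such polynomials with arbitrarily close means. The result follows for $g\ge0$, then in general by linearity.\hfill$\Box$

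\medskip
Taking $\mu=|w|\,dy$ gives $\int F(ny)w\,dy\to\overline F\int w\,dy$ for $w\in L^1(dy)$. Taking $\mu=\PP_Y$ and conditioning on $Y$ gives, under either hypothesis,
\begin{equation}\label{mix}
\E[Z\,F(nY)]\to\overline F\;\E[Z]\qquad\forall Z\in L^1(\PP).
\end{equation}

\parttitle{II. The finite dimensional case.}

Let $Y$ take values in $\R^d$, let $\{\cdot\}$ denote the fractional part, and put
$$\theta(y)=\Big(\tfrac12-\{y_1\},\ldots,\tfrac12-\{y_d\}\Big),\qquad Y_n=Y+\tfrac1n\theta(nY).$$
We now regard $\delta_n\varphi$ as the function $y\mapsto\varphi(y+\frac1n\theta(ny))-\varphi(y)$. Let $X$ be any $\R^m$-valued random variable. Let $V$ be uniform on $Q=(-\frac12,\frac12]^d$ and independent of $(X,Y)$. The arrow $\law$ denotes convergence in law.

\head{Theorem 1.} {\it a) If $\PP_Y$ is Rajchman, and $\varphi$ is $\mathcal C^1$ and Lipschitz, then
\begin{equation}\label{a1}
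(X,n(Y_n-Y))\law(X,V),\qquad (X,n\,\delta_n\varphi(Y))\law(X,V\cdot\nabla\varphi(Y)),
\end{equation}
\begin{equation}\label{a2}
n^2\,\E_Y[(\delta_n\varphi)^2g]\to\tfrac1{12}\E_Y[|\nabla\varphi|^2g]\qquad\forall g\in L^1(\PP_Y).
\end{equation}

b) If $\varphi$ is $\mathcal C^2$, then $n^2\delta_n\varphi\to\frac1{24}\triangle\varphi$ as distributions. (Whatever the law of $Y$, $\delta_n\varphi(y)$ is a version of $\E[\varphi(Y_n)-\varphi(Y)\,|\,Y=y]$.)

c) If $\PP_Y\ll dy$, then $(X,\psi(n(Y_n-Y)))\law(X,\psi(V))$ for every real Borel function $\psi$ on $Q$.

d) i) Suppose that $\partial_i\PP_Y=\rho_i\PP_Y$ as distributions, with $\rho_i\in L^2(\PP_Y)$, $i=1,\ldots,d$. Then {\rm(H1)} to {\rm(H4)} hold on $\mathcal C^2_b$, and
\begin{equation}\label{ops}
\overline A[\varphi]=\tfrac1{24}\triangle\varphi,\qquad
\widetilde A[\varphi]=\tfrac1{24}(\triangle\varphi+\rho\cdot\nabla\varphi),\qquad
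\Gamma[\varphi]=\tfrac1{12}|\nabla\varphi|^2.
\end{equation}
Conversely, if $\PP_Y$ is Rajchman and {\rm(H3)} holds on $\mathcal C^2_b$, such $\rho_i$ exist.

ii) Suppose that $\PP_Y=h1_G\,dy/|G|$, with $G$ open, $h\in H^1\cap L^\infty(G)$ and $h>0$ a.e. Then the four limits and {\rm(\ref{ops})} hold on the algebra $\R+\mathcal C^2_c(G)$, with $\rho=\nabla h/h$ and operators valued in $L^1(\PP_Y)$. They are valued in $L^2(\PP_Y)$ if $|\nabla h|^2/h$ is locally integrable on $G$.}

\head{Proof.} Apply (\ref{mix}) with $Z=e^{iu\cdot X}$. The choice $F=e^{iv\cdot\theta}$ gives the first limit in (\ref{a1}), and the choice $F=e^{iv\,\psi\circ\theta}$ gives c).

For $\varphi$ as in a), $n\,\delta_n\varphi(y)=\theta(ny)\cdot\nabla\varphi(y)+o(1)$, where $o(1)$ is uniformly bounded and tends to $0$ at each point. So the first limit in (\ref{a1}), with $(X,\nabla\varphi(Y))$ in place of $X$, gives the second. Multiply two such expansions and use lemma 1 with $\overline{\theta_i\theta_j}=\frac1{12}1_{i=j}$. This gives
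\begin{equation}\label{quad}
n^2\,\E_Y[\delta_n\varphi\,\delta_n\chi\;g]\to\tfrac1{12}\E_Y[\nabla\varphi\cdot\nabla\chi\;g],
\end{equation}
which contains (\ref{a2}). Parts b) and d) both rest on the next lemma.

\head{Lemma 2.} {\it If $\varphi\in\mathcal C^2_b$, $g\in L^1(dy)$ and $g\nabla\varphi\in W^{1,1}(\R^d)$, then
$$\int n^2\delta_n\varphi\;g\,dy\to\tfrac1{24}\int g\,\triangle\varphi\,dy.$$}

\noindent{\bf Proof.} With $o(1)$ as above,
$$n^2\delta_n\varphi(y)=\sum_i n\,\theta_i(ny)\,\partial_i\varphi(y)+\tfrac12\sum_{i,j}(\theta_i\theta_j)(ny)\,\partial_i\partial_j\varphi(y)+o(1).$$
By lemma 1 the second sum contributes the announced limit. For the first, note that although $\theta_i$ jumps, its square does not. Thus $\theta_i^2(ny)$ is bounded and Lipschitz, with derivative $-2n\,\theta_i(ny)$ in $y_i$. With $w=g\,\partial_i\varphi$, lemma 1 again gives
$$\int n\,\theta_i(ny)\,w\,dy=\tfrac12\int\theta_i^2(ny)\,\partial_iw\,dy\to\tfrac1{24}\int\partial_iw\,dy=0.\eqno\Box$$

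For b), let $g$ be a test function, and cut $\varphi$ off far from the support of $g$.

In case d)\,i), $\PP_Y$ has a density $p$. Indeed, let $k_\varepsilon$ be a mollifier of radius $\varepsilon$ and $p_\varepsilon=\PP_Y*k_\varepsilon$. Then $\|\nabla p_\varepsilon\|_1\le C=\E_Y|\rho|$, so $\|p_\varepsilon*k_\eta-p_\varepsilon\|_1\le C\eta$. As $p_\varepsilon*k_\eta=p_\eta*k_\varepsilon$, we get $\|p_\varepsilon-p_\eta\|_1\le C(\varepsilon+\eta)$, and $p_\varepsilon$ converges in $L^1$. Moreover $\nabla p=\rho p\in L^1$. Hence $\chi p\nabla\varphi\in W^{1,1}(\R^d)$ for $\varphi,\chi$ in the algebra. The same is true in case ii), where $p=h1_G/|G|$ and $\nabla\varphi$ has compact support in $G$.

In both cases, lemma 2 with $g=\chi p$ is the limit (H1). The divergence of $\chi p\nabla\varphi$ has integral zero, that is,
$$\E_Y[\nabla\varphi\cdot\nabla\chi]=-\E_Y[(\triangle\varphi+\rho\cdot\nabla\varphi)\chi].$$
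With (\ref{quad}), this is the limit (H3). The other two limits and the value of $\Gamma$ follow by \S I.1. The integrability assertions can be read on (\ref{ops}).

For the converse, put $s=\sin y_j$ and $c=\cos y_j$. Every test function satisfies $\partial_j\chi=\nabla s\cdot\nabla(c\chi)-\nabla c\cdot\nabla(s\chi)$. So (\ref{quad}) and (H3) give $\E_Y[\partial_j\chi]=-\E_Y[\rho_j\chi]$, with $\rho_j=24(c\widetilde A[s]-s\widetilde A[c])\in L^2(\PP_Y)$.\hfill$\Box$

\head{Remarks.} 1) Formula (10) of [4] asserts that $n^2(\delta_n\varphi)^2\to\frac1{12}|\nabla\varphi|^2$ in $L^1(\PP_Y)$. This fails in norm: for $d=1$ and $\varphi(y)=y$, lemma 1 shows that the distance tends to $\E|V^2-\frac1{12}|>0$. Formula (\ref{a2}) gives weak convergence, the form used in [2]. With $g=1$ it is formula (11) of [4].

2) In [4], case ii) is stated on all of $\mathcal C^2_b$. Take $G=(0,1)$, $h=1$ and $\chi=1$. Then (H3) with the printed $\widetilde A$ would give $\int_0^1\varphi''=0$ for every $\varphi$, which is absurd. By the converse in d), the printed statement is true exactly for the laws which also satisfy i). The example $h(y)=2|y|$ on $(-1,1)$ shows that, even with compact supports, $\widetilde A$ need not be valued in $L^2$.

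3) In case ii) the limit form $\frac1{24}\E_Y|\nabla\varphi|^2$ is nevertheless closable on $\mathcal C_b^2$, and no Girsanov theorem is needed to see it. Suppose that $\varphi_k\to0$ and $\partial_i\varphi_k\to v$ in $L^2(\PP_Y)$. For $\chi\in\mathcal C^1_c(G)$,
$$\int\chi h^2\,\partial_i\varphi_k\,dy=-\int\varphi_k\,(h\,\partial_i\chi+2\chi\,\partial_ih)\,h\,dy\to0$$
by the Cauchy-Schwarz inequality. Hence $v=0$.

\head{Historical comment.}

The method of arbitrary functions is due to Poincar\'e [13]; see Engel [5] for its development and Lyons [9] for Rajchman measures. Lemma 1 is classical. Its first case is Fej\'er's lemma ([19], Chap.~II), and its second combines the usual proof of the band property with Weyl's approximation argument [17]. For $d=1$, Bouleau obtains (\ref{a1}) by testing on characters in [3].

The integration by parts in lemma 2, which is alluded to in [4], is a step of the Euler-Maclaurin formula. It is traditional for Sheppard's corrections, as is the role of boundary terms (Kendall [8]). Plaue and Gutzeit ([12], lemma 5.1) use it for the mean and the variance in dimension one. The existence of a density under i) is a known lemma of Malliavin ([11], \S2.1). What the proof above adds is that lemmas 1 and 2 suffice for the whole theorem, together with the converse in d).

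\parttitle{III. Infinite dimensional extensions.}

\head{III.1. Rajchman martingales.}

Let $M$ be a continuous local martingale with $M_0=0$ and bracket $\br M$. We call it Rajchman if the restriction of $d\br M$ to $[0,1]$ is almost surely Rajchman. The following is theorem 5 of [4], without the hypothesis $\br M_\infty=\infty$.

\head{Theorem 2.} {\it Let $M$ be Rajchman. Let $f$ be real, bounded, periodic and Riemann-integrable, with $\overline f=0$, and put $\sigma^2=\overline{f^2}$. For every real random variable $X$,
$$\Big(X,\int_0^.f(ns)\,dM_s\Big)\law\big(X,W_{\sigma^2\br M_.}\big)\qquad\mbox{on }\R\times\mathcal C([0,1]),$$
where $W$ is a standard Brownian motion independent of $(X,M)$.}

\head{Proof.} Stop $M$ when $\br M$ reaches $K$. This preserves the Rajchman property, by lemma 1 with $F=e_{\pm1}$ and $g$ an indicator. It alters both sides only on an event whose probability tends to $0$ as $K\to\infty$. So we may assume $\br M_1\le K$. For a real bounded Borel function $h$ on $[0,1]$, put
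$$Z^h_t=\exp\Big\{i\int_0^th\,dM+\tfrac12\int_0^th^2\,d\br M\Big\},\qquad |Z^h_t|\le e^{K\|h\|_\infty^2/2}.$$

\head{Lemma 3.} {\it For every bounded random variable $\xi$ there is a predictable process $g$, with $\E\int_0^1|g|^2d\br M<\infty$, such that for all $h$
\begin{equation}\label{key}
\E[\xi Z^h_1]-\E[\xi]=i\,\E\Big[Z^h_1\int_0^1g\,h\,d\br M\Big].
\end{equation}}

\noindent{\bf Proof.} By Ito's isometry, $k\mapsto\E[\xi\int_0^1k\,dM]$ is a continuous linear form on the Hilbert space of predictable $k$ with $\E\int_0^1|k|^2d\br M<\infty$. So it equals $\E\int_0^1gk\,d\br M$ for some $g$ in that space. Write $Z=Z^h$ and $C_t=\int_0^tgh\,d\br M$. Ito's formula gives $dZ=iZh\,dM$, whence
$$\E[\xi(Z_1-1)]=i\,\E\int_0^1Z\,dC=i\,\E[Z_1C_1]-i\,\E\int_0^1C\,dZ.$$
The last term vanishes, because $Zh$ and $\br M_1$ are bounded and $\sup_t|C_t|\in L^2$.\hfill$\Box$

\medskip
a) {\it Finite dimensional laws.} Put $N^n=\int_0^.f(ns)\,dM_s$. Let $u$ be a real step function and $h_n(s)=u(s)f(ns)$. Lemma 1, applied path by path, gives almost surely
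$$\int_0^1g\,h_n\,d\br M\to0,\qquad\int_0^1h_n^2\,d\br M\to S=\sigma^2\int_0^1u^2\,d\br M.$$
The first sequence is dominated by $\|u\|_\infty\|f\|_\infty\int_0^1|g|\,d\br M\in L^1$. The second is uniformly bounded, as is $Z_1^{h_n}$. So (\ref{key}) yields $\E[\xi Z_1^{h_n}]\to\E[\xi]$. Choosing $\xi=e^{ivX-S/2}$, we obtain
$$\E\exp\Big\{ivX+i\int_0^1u\,dN^n\Big\}\to\E\,e^{ivX-S/2}.$$
The right side is the same expectation for the announced limit, as one sees by conditioning on $(X,M)$.

b) {\it Tightness.} Fix $a>0$, and cut $[0,1]$ at the stopping times at which $\br M$ reaches $a,2a,\ldots$ Let $O_n$ be the largest oscillation of $N^n$ on one of the pieces. With $b=\|f\|_\infty$, the bracket of $N^n$ grows by at most $b^2a$ on each piece, and by at most $b^2K$ in all. Apply on each piece the Burkholder-Davis-Gundy inequality $\E\sup|L|^4\le c\,\E\br L_\infty^2$, valid for continuous local martingales $L$ starting at $0$ ([15], Chap.~IV). Summing gives $\E O_n^4\le16c\,b^4Ka$.

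An interval on which $\br M$ grows by less than $a$ is covered by two consecutive pieces. So, denoting by $\omega(\cdot,r)$ the modulus of continuity,
$$\sup_n\PP\big(\omega(N^n,r)>2\varepsilon\big)\le16c\,b^4Ka\,\varepsilon^{-4}+\PP\big(\omega(\br M,r)\ge a\big).$$
Letting $r\to0$ and then $a\to0$ proves tightness.\hfill$\Box$

\head{Remark.} The proof in [4], after Rootz\'en [16], changes the probability to $\xi.\PP$, modifies the integrand, changes time, shows that a drift vanishes uniformly, and undoes the time change. Identity (\ref{key}) replaces these steps, and only the terminal value of the drift has to be controlled. One could also invoke Jacod's general criterion [7], but that criterion contains the whole difficulty.

The idea of proving that a complex exponential tends weakly to 1 comes from the martingale central limit theorem (McLeish [10], Hall and Heyde [6], Chap.~3). Yoshida [18] treats the same exponential by Malliavin calculus. The process $g$ is the Kunita-Watanabe integrand of $\xi$, and (\ref{key}) is a complex form of the familiar Girsanov relation. The simplification lies in applying it directly.

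\head{III.2. The Ornstein-Uhlenbeck gradient.}

Let $B$ be the coordinate process on the Wiener space $\mathcal C([0,1])$. Let $\vartheta$ be real and periodic, with $\overline\vartheta=0$ and $\overline{\vartheta^2}=1$. We take it bounded, as the estimates of [4] require, and put $\vartheta_n(s)=\vartheta(ns)$.

The isometry $R_n$ of the complex $L^2$ space multiplies each kernel of the $k$-th chaos by $\exp\{\frac in\sum_{p=1}^k\vartheta_n(s_p)\}$. The Ornstein-Uhlenbeck operator $A$ equals $-k/2$ on that chaos, and $\mathcal E$ is its Dirichlet form. With $D$ the Malliavin derivative and $W$ an independent Brownian motion, put $X^\#=\int_0^1D_sX\,dW_s$, so that $\E|X^\#|^2=2\mathcal E[X]$. The next statement combines theorems 8 and 9 of [4].

\head{Theorem 3.} {\it For $X\in\mathcal D(A)$, the variables $T_nX=-in(R_nX-X)$ satisfy
$$(T_nX,B)\law(X^\#,B)\qquad\mbox{and}\qquad\E|T_nX|^2\to2\mathcal E[X].$$}

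\noindent{\bf Proof.} As in [4], $|e^{it}-1|\le|t|$ gives $\|T_nX\|_2\le2\|\vartheta\|_\infty\|AX\|_2$, chaos by chaos. Also $\|X^\#\|_2\le2\|AX\|_2$. It therefore suffices to prove both assertions on a core of $A$.

We use the span of the exponentials $e(\xi)=\exp\{\int\xi\,dB-\frac12\int\xi^2ds\}$, with $\xi$ real and bounded. It is dense in $L^2$, contained in $\mathcal D(A)$, and invariant under the semigroup, since $e^{tA}e(\xi)=e(e^{-t/2}\xi)$. These three properties make it a core ([14], theorem X.49).

The kernels of $e(\xi)$ are tensor powers of $\xi$, so $R_ne(\xi)=e(\xi e^{i\vartheta_n/n})=e(\xi)e^{G_n/n}$, where
$$G_n=\int n(e^{i\vartheta_n/n}-1)\,\xi\,dB-\tfrac12\int n(e^{2i\vartheta_n/n}-1)\,\xi^2\,ds.$$
The second integral tends to $0$ by lemma 1, so $G_n-i\int\vartheta_n\xi\,dB\to0$ in every $L^p$, $p<\infty$. The $G_n$ are Gaussian with bounded means and variances, and $|n(e^{G_n/n}-1)-G_n|\le|G_n|^2e^{|G_n|}/n$. For a finite sum $X=\sum c_je(\xi_j)$ we thus have, in $L^2$,
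$$T_nX=\sum c_je(\xi_j)\int\vartheta_n\xi_j\,dB+o(1),\qquad\mbox{while}\qquad X^\#=\sum c_je(\xi_j)\int\xi_j\,dW.$$
The integrals $\int\vartheta_n\xi_j\,dB$ are jointly Gaussian with $B$. By lemma 1, their covariances tend to $\int\xi_j\xi_l\,ds$, and their covariances with any Wiener integral tend to $0$. Hence, jointly with $B$ and the $\int\xi_j\,dB$, they converge in law to the $\int\xi_j\,dW$. This proves the first assertion. The first sum in the display is bounded in $L^4$, which gives the second.\hfill$\Box$

\begin{center}{\small REFERENCES}\end{center}
\begin{list}{}{\setlength{\itemsep}{0cm}\setlength{\parsep}{0cm}\setlength{\leftmargin}{0.9cm}\setlength{\labelwidth}{0.75cm}\setlength{\labelsep}{0.15cm}}
\item[{[1]}] {\sc Bouleau N.} ``When and how an error yields a Dirichlet form'' {\it J. Funct. Anal.} 240 (2006), 445-494.
\item[{[2]}] {\sc Bouleau N.} ``An extension to the Wiener space of the arbitrary functions principle'' {\it C. R. Acad. Sci. Paris, Ser. I} 343 (2006), 329-332.
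\item[{[3]}] {\sc Bouleau N.} ``On some errors related to the graduation of measuring instruments'' arXiv:math/0610355.
\item[{[4]}] {\sc Bouleau N.} ``On error operators related to the arbitrary functions principle'' arXiv:1301.6385.
\item[{[5]}] {\sc Engel E.} {\it A Road to Randomness in Physical Systems}, Springer, 1992.
\item[{[6]}] {\sc Hall P., Heyde C. C.} {\it Martingale Limit Theory and its Application}, Academic Press, 1980.
\item[{[7]}] {\sc Jacod J.} ``On continuous conditional Gaussian martingales and stable convergence in law'' {\it S\'eminaire de Probabilit\'es XXXI}, Springer, 1997, 232-246.
\item[{[8]}] {\sc Kendall M. G.} ``The conditions under which Sheppard's corrections are valid'' {\it J. Roy. Statist. Soc.} 101 (1938), 592-605.
\item[{[9]}] {\sc Lyons R.} ``Seventy years of Rajchman measures'' {\it J. Fourier Anal. Appl.}, Kahane special issue (1995), 363-377.
\item[{[10]}] {\sc McLeish D. L.} ``Dependent central limit theorems and invariance principles'' {\it Ann. Probab.} 2 (1974), 620-628.
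\item[{[11]}] {\sc Nualart D.} {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\item[{[12]}] {\sc Plaue M., Gutzeit M.} ``Some explicit non-asymptotic error bounds for Sheppard's corrections to the mean and variance'' arXiv:2612.12961.
\item[{[13]}] {\sc Poincar\'e H.} {\it Calcul des Probabilit\'es}, Gauthier-Villars, 1912.
\item[{[14]}] {\sc Reed M., Simon B.} {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\item[{[15]}] {\sc Revuz D., Yor M.} {\it Continuous Martingales and Brownian Motion}, Springer, 1994.
\item[{[16]}] {\sc Rootz\'en H.} ``Limit distributions for the error in approximations of stochastic integrals'' {\it Ann. Probab.} 8 (1980), 241-251.
\item[{[17]}] {\sc Weyl H.} ``\"Uber die Gleichverteilung von Zahlen mod. Eins'' {\it Math. Ann.} 77 (1916), 313-352.
\item[{[18]}] {\sc Yoshida N.} ``Martingale expansion in mixed normal limit'' arXiv:1210.3680.
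\item[{[19]}] {\sc Zygmund A.} {\it Trigonometric Series}, vol. I, Cambridge University Press, 1959.
\end{list}

\end{document}
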